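\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\ff}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\logtor}{logtor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Torsion growth of complexes of groups beyond acyclic stabilizers}
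\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okun and Schreve computed the homology torsion growth of a group acting on a contractible complex with strict fundamental domain, assuming that every nontrivial stabilizer has a normal infinite cyclic subgroup. We extend their formula to stabilizers with homology growth of their own, and to actions without a strict fundamental domain. This gives exact values, along every Farber sequence, for graph products of surface groups, coabelian subgroups of right-angled Artin groups, and Bestvina--Brady subgroups of general Artin groups. If the nontrivial stabilizers are only assumed to have vanishing homology growth and torsion growth along the given sequence, we show that the formula survives as a lower bound, and that equality can fail.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be an infinite group of type $FP_{i+1}$, and let $\{\Gamma_k\}$ be a \emph{Farber sequence} of finite index subgroups: each $g\neq1$ fixes $o(N_k)$ of the $N_k$ points of $X_k=\Gamma_k\backslash G$. Chains of normal subgroups with trivial intersection are the basic example. We study
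\[
b_i^{(2)}(G;\ff)=\lim_k\frac{b_i(\Gamma_k;\ff)}{N_k},\qquad
t_i^{(2)}(G)=\lim_k\frac{\logtor H_i(\Gamma_k)}{N_k},
\]
where $\ff$ is a field and $\logtor$ is the logarithm of the order of the torsion subgroup. Limits are taken along a fixed nonprincipal ultrafilter, so a formula that does not depend on the ultrafilter computes an ordinary limit. For a subgroup $H\le G$ we define the same invariants using $H_i(H;\zz[X_k])$. When the $\Gamma_k$ are normal, these are the invariants of the sequence $H\cap\Gamma_k$. For $\ff=\qq$ one gets the $L^2$-Betti numbers $b_i^{(2)}(H)$ \cite{Lu,ES}.

Exponential torsion growth for right-angled Artin groups (RAAGs) was found by Avramidi, Okun and Schreve \cite{AOS}. Okun and Schreve \cite[Theorem 1.1]{OS} then computed the rate. Suppose $G$ acts on a contractible complex with finite strict fundamental domain $Q$, and let $\bd Q$ consist of the cells of $Q$ with nontrivial stabilizer. If each such stabilizer has a normal infinite cyclic subgroup with type $F$ quotient, they prove, for every normal chain with trivial intersection, that
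\begin{equation}\label{e:OS}
t_i^{(2)}(G)=\logtor H_{i-1}(\bd Q).
\end{equation}
Their proof builds on the cheap rebuildings of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}, and they note that it works for all stabilizers with the cheap rebuilding property. Li, L\"oh, Moraschini, Sauer and Uschold \cite{L1,L2} have since given further vanishing theorems and upper bounds. Fisher, Hughes and Leary \cite{FHL} computed the mod $p$ homology growth of kernels of maps from RAAGs to $\zz$.

This leaves three questions about \eqref{e:OS}. What replaces it when the stabilizers are not $L^2$-acyclic? Is the strict fundamental domain needed? And is it enough, as it is for the mod $p$ formula \cite[Theorem 5.1]{OS}, that the growth invariants of the nontrivial stabilizers vanish?

\subsection*{Homology growth}
We bracket torsion growth by two more stable invariants,
\[
t_j^-(H)\le t_j^{(2)}(H)\le t_j^+(H).
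\]
The lower one counts torsion of bounded exponent. The upper one, defined in Section~\ref{s:count}, counts cycles of linear norm whose rational homology classes span a subspace of sublinear dimension. The \emph{defect} of $H$ is $\delta_j(H)=t_j^+(H)-t_j^-(H)$, and $H$ is \emph{tame} if $t_j^+(H)=0$ for all $j$. We show that the following groups are tame along every Farber sequence: the trivial group, groups with an infinite amenable normal subgroup, finite products of free and surface groups, and Bestvina--Brady subgroups of spherical Artin groups.

Let $\cH$ be the set of stabilizers of cells of a finite strict fundamental domain $Q$. For $H\in\cH$, let $Q^H$ (respectively $Q^{>H}$) consist of the cells whose stabilizer contains (respectively strictly contains) $H$. Write $t_i^{(2)}(H;Q)$ and $t_i^-(H;Q)$ for the growth invariants of $H_i(BH\times(Q^H,Q^{>H});\zz[X_k])$. The action satisfies the \emph{gap condition} if
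\[
b_j^{(2)}(H_0;\ff_p)\cdot b_{j+a-1}^{(2)}(H_a;\ff_p)=0
\]
for all primes $p$, all $j$, and all chains $H_0<\dots<H_a$ in $\cH$ with $a\ge1$. This is automatic if the nontrivial stabilizers have no mod $p$ homology growth. It also holds if the growth of each $H$ is confined to one degree, and that degree strictly increases with $H$.

\begin{theorem}\label{t:main}
Let $G$ act on a complex $Z$ with finite strict fundamental domain $Q$ and stabilizers of type $FP_\infty$, and suppose $\bar H_j(Z)=0$ for $j\le i$. Assume the gap condition, or else that this is the standard action of a graph product of nontrivial groups of type $F$.
\begin{enumerate}[\upshape(i)]
\item We have
\[
t_i^{(2)}(G)\ \ge\ \sum_{H\in\cH}\sum_j b_j^{(2)}(H)\,\logtor H_{i-j}(Q^H,Q^{>H}),
\]
with equality if all stabilizers are tame.
\item For arbitrary stabilizers, $t_i^-(G)=\sum_H t_i^-(H;Q)$ and
\[
\Bigl|\,t_i^{(2)}(G)-\sum_{H\in\cH}t_i^{(2)}(H;Q)\Bigr|\ \le\ \sum_{H\in\cH}\sum_j b_{i-j}(Q^H,Q^{>H};\qq)\,\delta_j(H).
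\]
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{OS}, only the term $H=1$, $j=0$ of (i) survives, and we recover \eqref{e:OS}. The sum in (i) is a torsion counterpart of the formulas of Davis and Okun for $L^2$-Betti numbers \cite{DO}. The gap condition cannot simply be omitted (Remark~\ref{r:gap}).

Our second theorem needs neither a fundamental domain, nor cocompactness, nor finiteness properties of stabilizers.

\begin{theorem}\label{t:free}
Let $G$ be of type $FP_{i+1}$, and let it act on a complex $Y$ so that every cell stabilizer has an infinite amenable normal subgroup. Suppose that for each $j<i$ there is a finitely generated abelian group $A_j$ with $\bar H_j(Y)\cong\zz G\otimes A_j$ as $G$-modules. Then, along every Farber sequence,
\[
t_i^{(2)}(G)=\logtor A_{i-1}.
\]
\end{theorem}

To obtain \eqref{e:OS}, take $Y=G\cdot\bd Q$, for which $\bar H_j(Y)=\zz G\otimes \bar H_j(\bd Q)$. The case where all $A_j$ are zero is a vanishing theorem of the kind proved in \cite{ABFG,L1}. The two theorems give the following computations.

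\begin{corollary}\label{c:main}
Let $L$ be a finite simplicial complex, and let $J$ range over its simplices, with $|J|$ the number of vertices and $\Lk\emptyset=L$. The following hold along every Farber sequence.
\begin{enumerate}[\upshape(i)]
\item If $L$ is flag and $G_L$ is a graph product of nontrivial groups of type $F$, then $t_i^{(2)}(G_L)\ge\logtor H_{i-1}(L)$. If the vertex groups are free groups or closed orientable surface groups, then
\[
t_i^{(2)}(G_L)=\sum_J|\chi(G_J)|\,\logtor\bar H_{i-|J|-1}(\Lk J).
\]
\item Let $A$ be an Artin group with nerve $L$ satisfying the $K(\pi,1)$-conjecture, and suppose $\bar H_j(L)=0$ for $j\le i$. Let $B$ be the kernel of the map $A\to\zz$ sending each generator to $1$, and $B_J=B\cap A_J$. Then
\[
t_i^{(2)}(B)=\sum_{J\ne\emptyset}|\chi(B_J)|\,\logtor\bar H_{i-|J|}(\Lk J).
\]
\item Let $A_L$ be a RAAG and $\phi\colon A_L\to\zz^r$, $r\ge1$, an epimorphism with infinite kernel of type $FP_{i+r}$. Then
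\[
t_i^{(2)}(\ker\phi)=\sum_{|J|=r}\bigl|\det(\phi(s))_{s\in J}\bigr|\,\logtor\bar H_{i-1}(\Lk J).
\]
\end{enumerate}
\end{corollary}

A proof of the $K(\pi,1)$-conjecture has been announced in \cite{OAI}, and the numbers $\chi(B_J)$ are computed in \cite{DL,Fl}. The right-angled case of (ii) can also be extracted from \cite{OS}. For $r=1$, part (iii) is the torsion counterpart of the formula in \cite{FHL}.

\subsection*{Latent torsion}
Suppose $Z$ is contractible and each nontrivial stabilizer has $b_j^{(2)}=t_j^{(2)}=0$ for all $j$. Then the gap condition holds, and Theorem~\ref{t:main} gives
\[
t_i^{(2)}(G)\ge t_i^-(G)=\logtor H_{i-1}(\bd Q).
\]
One would like equality throughout. This is false.

\begin{theorem}\label{t:counter}
There are a residually finite group $G=G_1*_{G_0}G_2$, with all four groups of type $F$, and a chain of finite index normal subgroups of $G$ with trivial intersection, along which
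\[
b_j^{(2)}(G_l;\ff)=t_j^{(2)}(G_l)=0\quad\text{for all }j,\ l,\ \ff,\qquad\text{but}\qquad t_4^{(2)}(G)=\log2 .
\]
For the action on the Bass--Serre tree and $i=4$, the inequality in Theorem~\ref{t:main}(ii) is an equality.
\end{theorem}

Here $Q=\bd Q$ is an edge, so \eqref{e:OS} would give zero. Vanishing of torsion growth alone was known not to pass from stabilizers to the group \cite{L1}. Theorem~\ref{t:counter} shows that adding vanishing of homology growth over every field does not help. Its proof uses a group ring element whose finite quotients have less torsion than its Fuglede--Kadison determinant predicts. Kammeyer \cite{Ka} found such behavior over the Heisenberg group. Our chain is specially chosen, and we do not know whether \eqref{e:OS} holds if the vanishing is assumed along \emph{all} chains in the stabilizers.

\subsection*{Notation}
Actions are cellular, and the stabilizer $G^\sigma$ of a cell $\sigma$ fixes it pointwise. We use $\bar H_{-1}(\emptyset)=\zz$ and $0\cdot\infty=0$. We write $\Lim a_k$ for the limit of $a_k/N_k$, and $o(N_k)$ is understood along the ultrafilter.

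\section{Counting cycles}\label{s:count}

In this section and the next, $X_k$ are arbitrary finite right $G$-sets with $N_k=|X_k|\to\infty$. A \emph{$G$-complex} is a bounded below chain complex $C$ of free left $\zz G$-modules, of any rank. Quasi-isomorphisms between $G$-complexes are homotopy equivalences. Put $C(k)=\zz[X_k]\otimes_G C$.

A basis $\{e\}$ of $C_i$ gives a basis $\{x\otimes e\}$ of $C_i(k)$, and hence an $\ell^1$-norm. A sequence $S$ of nonempty sets $S_k\subset C_i(k)$ is \emph{bounded} if its elements have norm $O(N_k)$ and involve only a finite set of the $e$, independent of $k$. Maps of $G$-modules preserve boundedness, so the basis is irrelevant.

Let $S$ be a bounded sequence of sets of $i$-cycles. Call a sequence of partitions $\Pi_k$ of $S_k$ \emph{admissible} if there is a bounded sequence $T$ in $C_{i+1}$ such that $z-z'\in\bd T_k$ whenever $z$ and $z'$ lie in the same part. Let $\ent(S)$ be the infimum of $\Lim\log|\Pi_k|$ over admissible partitions. Call $S$ \emph{thin} if the classes of $S_k$ span a subspace of dimension $o(N_k)$ in $H_i(C(k);\qq)$. Define
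\[
h_i(C)=\sup_S\ent(S),\qquad t_i^+(C)=\sup_{S\text{ thin}}\ent(S)\ \le\ h_i(C).
\]
We call $C$ \emph{negligible} if $h_i(C)=0$ for all $i$.

The invariants of a subgroup $H\le G$ are those of a free resolution of $\zz$ over $\zz H$. Inducing it up to $G$ gives a $G$-complex $C^H$ with the same complexes $C^H(k)$ and the same bounded sequences. So $H$ and $C^H$ have the same invariants.

\begin{lemma}\label{l:count}
A subspace of $\qq^n$ of dimension at most $\eps N$ contains at most $\exp\bigl(N\eps\log(2e(1+R/\eps))\bigr)$ integer vectors of $\ell^1$-norm at most $RN$.
\end{lemma}
\begin{proof}
A subspace of dimension $d$ projects injectively to some $d$ coordinates. The ball of radius $r$ in $\zz^d$ has at most $2^d\binom{r+d}{d}\le(2e(1+r/d))^d$ points, and this bound increases with $d$ and $r$.
\end{proof}

For fixed $R$, the coefficient of $N$ in the exponent tends to $0$ with $\eps$.

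\begin{lemma}\label{l:sub}
The numbers $h_i$ and $t_i^+$ are homotopy invariants. For a short exact sequence of $G$-complexes $0\to C'\to C\to C''\to0$:
\begin{enumerate}[\upshape(i)]
\item $h_i(C)\le h_i(C')+h_i(C'')$;
\item $t_i^+(C)\le h_i(C')+t_i^+(C'')$;
\item $t_i^+(C)\le t_i^+(C')+t_i^+(C'')$, provided that the kernel of $H_i(C'(k);\qq)\to H_i(C(k);\qq)$ has dimension $o(N_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u,v$ be chain maps with $vu-1=\bd\eta+\eta\bd$. If $z,z'$ are cycles and $uz-uz'=\bd c$, then $z-z'=\bd(vc-\eta(z-z'))$. So $\ent(S)\le\ent(uS)$. Since $u$ preserves thinness, homotopy invariance follows.

Let $p\colon C\to C''$ be the projection, and let $S$ be a bounded sequence of cycles in $C$. Pull back an admissible partition of $pS$ to $S$, and choose a base point in each part. If $z$ has base point $z_0$, then $p(z-z_0)=\bd c_z$, where the $c_z$ are bounded. Lift $c_z$ to $\tilde c_z$ by a $G$-equivariant section of $p$ in degree $i+1$. The elements
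\[
a_z=z-z_0-\bd\tilde c_z
\]
form a bounded sequence $S'$ of cycles in $C'$. Refine the partition of $S$ by pulling back an admissible partition of $S'$ under $z\mapsto a_z$. The result is admissible, since within a part $z-z'=a_z-a_{z'}+\bd(\tilde c_z-\tilde c_{z'})$. This proves (i).

If $S$ is thin, so is $pS$, which proves (ii). Finally, the classes of $S'$ map into the span of the classes of $S$. So under the hypothesis of (iii), $S'$ is thin as well.
\end{proof}

Up to homotopy, each rotation of a mapping cone sequence is a short exact sequence of $G$-complexes. We apply Lemma~\ref{l:sub} to these without further comment.

\begin{lemma}\label{l:action}
Let $P$ be a free resolution of $\zz$ over $\zz G$. If $G$ acts on $Y$ with negligible stabilizers, then $P\otimes C_*(Y)$, with the diagonal action, is negligible.
\end{lemma}
\begin{proof}
Since $h_i$ depends only on degrees up to $i+1$, we may assume $Y$ is finite dimensional. The quotients of the skeletal filtration are direct sums of shifts of the complexes $P\otimes\zz[G/G^\sigma]\simeq C^{G^\sigma}$. A bounded sequence in a direct sum lies in a finite subsum. Now apply Lemma~\ref{l:sub}(i).
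\end{proof}

The next proposition uses a random version of the usual F{\o}lner tiling. For torsion growth of amenable groups by tiling arguments, see \cite{KKN,L1,L2}.

\begin{proposition}\label{p:amen}
Suppose $H$ has an infinite amenable normal subgroup $A$, each nontrivial element of which fixes $o(N_k)$ points of $X_k$. Then $H$ is negligible.
\end{proposition}
\begin{proof}
The group $H$ acts on the contractible complex $E(H/A)$ with all stabilizers equal to $A$. By Lemma~\ref{l:action}, it is enough to treat $H=A$.

Use the standard resolution $P$. Then $P_i(k)$ has a basis of symbols $[x;a_0,\dots,a_i]$, where $[xg;a_0,\dots,a_i]=[x;ga_0,\dots,ga_i]$. Let $S$ be a bounded sequence of cycles. Its elements have norm at most $RN_k$ and involve only symbols with all $a_l$ in a finite set $E$. Given $\eps>0$, choose a F{\o}lner set $F\subset A$ with
\[
\Bigl|\bigcap_{a\in E}aF\Bigr|\ge(1-\eps)|EF|,\qquad(1-\eps)^{|F|}\le\eps .
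\]

Give the points of $X_k$ independent uniform labels in $[0,1]$. For each $x$, choose $f(x)\in F$ so that $xf(x)$ has the least label in $xF$. Put $a_l'=a_lf(xa_l)$ and
\begin{align*}
r[x;a_0,\dots,a_i]&=[x;a_0',\dots,a_i'],\\
\eta[x;a_0,\dots,a_i]&=\sum_l(-1)^l[x;a_0,\dots,a_l,a_l',\dots,a_i'].
\end{align*}
These maps are well defined, and $r-1=\bd\eta+\eta\bd$. The map $r$ does not increase norms. The sequence $\eta(S)$ is bounded, since its vertices lie in $E\cup EF$. Therefore partitioning $S_k$ by the value of $r$ is admissible.

Call $x$ \emph{good} if $g\mapsto xg$ is injective on $EF$, and the least label on $xEF$ is smaller than $\eps$ and occurs at $xg$ for some $g\in\bigcap_{a\in E}aF$. In that case $af(xa)=g$ for every $a\in E$. Hence $r[x;a_0,\dots,a_i]=[xg;1,\dots,1]$ whenever all $a_l\in E$.

The expected number of points that are not good is at most $2\eps N_k+o(N_k)$, and the expected number of labels below $\eps$ is $\eps N_k$. Fix a labelling for which these two numbers add up to at most $4\eps N_k$. Then $r(S_k)$ lies in the span of at most $4\eps|E|^{i+1}N_k$ basis elements. Since $R$ and $E$ do not depend on $\eps$, Lemma~\ref{l:count} gives $\ent(S)=0$.
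\end{proof}

\section{Torsion bounds}

Say that $C$ is \emph{finite through degree $n$} if it is homotopy equivalent to a $G$-complex that is finitely generated in degrees at most $n$. It has \emph{finite type} if this holds for all $n$. For $C$ finite through degree $i+1$, define $b_i^{(2)}(C)$ and $t_i^{(2)}(C)$ from $H_i(C(k))$ as before. For integers $q\ge2$ put
\begin{align*}
\ell_i(C,q)&=\Lim\log|H_i(C(k);\zz/q)|,\\
u_i(C,q)&=\Lim\log|\tor H_i(C(k))\otimes\zz/q|,
\end{align*}
and define $t_i^-(C)=\sup_qu_i(C,q)$. Let $C/q$ be the mapping cone of multiplication by $q$ on $C$.

\begin{lemma}\label{l:tor}
Let $C$ be finite through degree $i+1$.
\begin{enumerate}[\upshape(i)]
\item $t_i^-(C)\le t_i^{(2)}(C)\le t_i^+(C)$, and $t_i^{(2)}(C)<\infty$.
\item $t_i^-(C/q)=t_i^+(C/q)=h_i(C/q)=\ell_i(C,q)$.
\item If $\ell_j(C,q)=\sum_\alpha\ell_j(C_\alpha,q)$ for all $q$ and all $j\le i$, where the finitely many $C_\alpha$ are finite through degree $i+1$, then the same equation holds for $b_i^{(2)}$ and for $t_i^-$.
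\end{enumerate}
\end{lemma}
\begin{proof}
Assume $C_j$ is finitely generated for $j\le i+1$.

(i) A torsion class is represented by an integral cycle $\bd y$ with $y$ rational. After subtracting an integral chain, $y$ has coefficients in $[0,1)$. (This observation also underlies the usual determinant bounds for torsion.) These representatives form a bounded thin sequence, and an admissible partition separates different classes. The sets in a bounded sequence have at most exponential size.

(ii) An $i$-cycle of $(C/q)(k)$ is a pair $(x,-\bd x/q)$ with $x\in C_i(k)$ and $\bd x$ divisible by $q$. It bounds exactly when $x=\bd v+qw$ for some $v,w$. Every class has a representative in which $x$ has coefficients in $[0,q)$. When $x=\bd v+qw$, we can likewise take $v$ with coefficients in $[0,q)$, and then $w=(x-\bd v)/q$ is bounded if $x$ is. So partitioning by homology class is admissible, and $h_i(C/q)=\ell_i(C,q)$. The homology is killed by $q$, so $t_i^-(C/q)$ has the same value, and $t_i^+(C/q)$ lies between the two.

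(iii) By universal coefficients,
\begin{equation}\label{e:uct}
\ell_j(C,q)=b_j^{(2)}(C)\log q+u_j(C,q)+u_{j-1}(C,q).
\end{equation}
By (i), the $u_j$ are bounded in $q$. So $b_j^{(2)}=\lim_{q\to\infty}\ell_j/\log q$ is additive, and then so is each $u_j$, by induction on $j$. Finally, $t_i^-=\lim_nu_i(C,n!)$.
\end{proof}

In particular, $\ell_i(C,q)\le h_i(C)+h_{i-1}(C)$. So a negligible complex of finite type has $\ell_i=b_i^{(2)}=0$ for all $i$.

\begin{lemma}\label{l:const}
Let $D$ be a finite $G$-complex such that $D(k)$, with its basis, is the direct sum of $N_k/n$ copies of a fixed based complex $E$. Then $t_i^-(D)=t_i^+(D)=\frac1n\logtor H_i(E)$.
\end{lemma}
\begin{proof}
The value of $t_i^-$ is clear. Change basis so that $E$ is a sum of shifts of $\zz$ and of complexes $\zz\xrightarrow{q}\zz$ with $q\ge1$. This distorts norms on $D(k)$ by a bounded factor. Now every boundary $z$ is the boundary of a chain of norm at most $\|z\|$. So partitioning a bounded thin sequence by homology class is admissible.

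A class is determined by its torsion component and its free component. The free components are integer vectors of norm $O(N_k)$ in a subspace of dimension $o(N_k)$. By Lemma~\ref{l:count} they take $e^{o(N_k)}$ values.
\end{proof}

\begin{proposition}\label{p:compare}
Let $G$ be of type $FP_{i+1}$ and act on $Y$ with negligible stabilizers. Suppose that for each $j\le i$ there is a resolution
\[
0\to F_j'\to F_j\to\bar H_{j-1}(Y)\to0
\]
by finitely generated free modules. Let $D=\bigoplus_{0\le j\le i}(F'_j\to F_j)$, with $F_j$ in degree $j$. Then $b_i^{(2)}(G)=b_i^{(2)}(D)$ and
\[
t_i^-(D)\le t_i^{(2)}(G)\le t_i^+(G)\le t_i^+(D).
\]
\end{proposition}
\begin{proof}
Let $P$ be a free resolution of $\zz$, and let $U$ be the cone of the augmentation $P\otimes C_*(Y)\to P$. Then $H_j(U)=\bar H_{j-1}(Y)$. By Lemma~\ref{l:action}, the map $P\to U$ has negligible cone.

Lifting $F_j$ to the cycles of $U_j$ and $F'_j$ to $U_{j+1}$ gives a chain map $D\to U$. Its composition with the truncation $U\to\tau_{\le i}U$ is a quasi-isomorphism. As $U$ is free and bounded below, the truncation map lifts up to homotopy to a map $U\to D$. This map is an isomorphism on $H_j$ for $j\le i$, and $D$ has no homology above degree $i$. So its cone is homotopy equivalent to a $G$-complex that is zero in degrees at most $i+1$.

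By Lemma~\ref{l:sub}(i), the cone $V$ of the composite $P\to D$ has $h_j(V)=0$, and hence $h_j(V/q)=0$, for $j\le i+1$. Lemma~\ref{l:sub}(ii) gives $t_i^+(P)\le t_i^+(D)$. Lemma~\ref{l:sub}(i) gives $h_j(P/q)=h_j(D/q)$ for $j\le i$. By Lemma~\ref{l:tor}, $P$ and $D$ have the same $b_i^{(2)}$ and the same $t_i^-$.
\end{proof}

\section{Examples}\label{s:ex}

Let $L$ be a simplicial complex, and let $K$ be the geometric realization of its poset of simplices, including $\emptyset$. Let $K_J$ and $\bd K_J$ be the subcomplexes spanned by the simplices containing $J$ and strictly containing $J$. Then
\[
H_j(K_J,\bd K_J)=\bar H_{j-1}(\Lk J).
\]
Write $\bd K=\bd K_\emptyset$. A family of subgroups $G_J\le G$, increasing with $J$, determines a complex $Z=\cU(G,K)$ with strict fundamental domain $K$, in which a simplex $\sigma\subset K$ has stabilizer $G_{\min\sigma}$; see \cite[II.12]{BH}. If $G_\emptyset=1$, then
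\begin{equation}\label{e:rel}
C_*(Z,G\cdot\bd K)=\zz G\otimes C_*(K,\bd K).
\end{equation}

\begin{example}
For a graph product over a flag complex $L$, take $G_J=\prod_{v\in J}G_v$. Then $Z$ is contractible \cite{Da}. This is the standard action referred to in Theorem~\ref{t:main}.
\end{example}

\begin{example}
For an Artin group $A$ with nerve $L$, take the spherical subgroups $A_J$. The $K(\pi,1)$-conjecture for $A$ is equivalent to contractibility of $Z$ \cite{CD}.
\end{example}

The stabilizers we need are tame. The trivial group is tame by Lemma~\ref{l:const}. In the next two propositions, each nontrivial element of the group in question is assumed to fix $o(N_k)$ points of $X_k$.

\begin{proposition}\label{p:surf}
A finite product of finitely generated free groups and closed orientable surface groups is tame.
\end{proposition}
\begin{proof}
It suffices to show that if $H$ is tame of type $F$, and $\Sigma$ is a nontrivial factor of the stated kind, then $\Sigma\times H$ is tame. Let $P$ be a free resolution for $\Sigma\times H$.

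Suppose $\Sigma$ is free of rank $n$. It is the fundamental group of a star with $n$ edges, with $\zz$ at each leaf and trivial groups elsewhere. Let $T$ be the Bass--Serre tree, and let $Y$ be the set of vertices over the leaves. The stabilizers in $\Sigma\times H$ of points of $Y$ have the form $\zz\times H$, so $P\otimes C_*(Y)$ is negligible. The complex $P\otimes C_*(T,Y)$ is equivalent to $n-1$ copies of $C^H$, shifted by one. Lemma~\ref{l:sub} gives $t_j^+(\Sigma\times H)\le(n-1)\,t^+_{j-1}(H)=0$.

A surface group is an HNN extension of a free group $\Sigma'$ over $\zz$. So the cone of $C^{\Sigma'\times H}\to P$ is a shift of $C^{\zz\times H}$, which is negligible and of finite type. Apply Lemma~\ref{l:sub}(iii).
\end{proof}

\begin{proposition}\label{p:sph}
Let $A$ be a spherical Artin group with $n+1$ generators, and let $B$ be the kernel of the map $A\to\zz$ sending each generator to $1$. Then $B$ is tame and of type $F$. Over $\qq$ and each $\ff_p$, its homology growth is $|\chi(B)|$ in degree $n$ and zero in all other degrees.
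\end{proposition}
\begin{proof}
We may assume $n\ge1$. We use the following facts from \cite{De}.
\begin{enumerate}[\upshape(a)]
\item The complement of the discriminant is a $K(A,1)$.
\item The positive monoid embeds in $A$, and each standard subgroup $A_I$ has a central element $z_I$ that is a positive word involving exactly the generators in $I$. Write $z$ for the one belonging to $A$.
\item The cosets $gA_I$ of proper standard subgroups are the simplices, of dimension $n-|I|$, of an $(n-1)$-connected complex.
\end{enumerate}
By (a), the Milnor fiber of the discriminant is a $K(B,1)$. It is a smooth affine variety of dimension $n$, so $B$ has a finite free resolution $P$ of length $n$. Thus $h_j(B)=0$ for $j>n$. A thin sequence of $n$-cycles spans a subspace of $P_n(k)\otimes\qq$ of dimension $o(N_k)$, so $t_n^+(B)=0$ by Lemma~\ref{l:count}.

We claim that $h_j(B)=0$ for $j<n$. The group $A'=B\times\langle z\rangle$ has finite index in $A$. Let it act on $X_k$ with $z$ acting trivially. Let $Y$ be the $(n-1)$-skeleton of the complex in (c). A stabilizer of $A'$ on $Y$ is $A'\cap gA_Ig^{-1}$, with $I$ nonempty and proper. Its center contains a positive power $w$ of $gz_Ig^{-1}$.

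No nontrivial power of $w$ lies in $\langle z\rangle$. Otherwise $z_I^a=z^b$ for some $a,b>0$, which contradicts (b), because the Artin relations preserve the set of letters of a positive word. So nontrivial powers of $w$ act on $X_k$ as nontrivial elements of $B$. By Proposition~\ref{p:amen}, the stabilizers are negligible.

Let $P'=P\otimes C_*(\rr)$, a resolution for $A'$. Since $Y$ is $(n-2)$-connected, the cone of $P'\otimes C_*(Y)\to P'$ has no homology below degree $n$. Lemmas~\ref{l:sub} and~\ref{l:action} give $h_j(A')=0$ for $j<n$. As $z$ acts trivially, $P'(k)$ is the direct sum of $P(k)$ and its shift, compatibly with bounded sequences. The claim follows.

Hence $B$ is tame, and $\ell_j(B,q)=0$ for $j\ne n$. The growth in degree $n$ is then determined by the Euler characteristic.
\end{proof}

\section{Homological growth}

\subsection{Strict fundamental domains}
Assume the hypotheses of Theorem~\ref{t:main}. Let $P$ be the standard resolution of $G$. Realize $C^H$ as the subcomplex of $P$ spanned by the tuples that lie in a single left coset of $H$. Then $C^H\subset C^{H'}$ for $H\le H'$, so
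\[
C=\bigoplus_{\sigma\subset Q}\zz\sigma\otimes C^{G^\sigma}
\]
is a subcomplex of $C_*(Q)\otimes P$. The augmentations $C^H\to\zz[G/H]$ give a map $C\to C_*(Z)$. Filtering by $\dim\sigma$ shows that it is a quasi-isomorphism. So the $(i+1)$-skeleton of $C$ extends to a free resolution of $\zz$, and $H_i(C(k))=H_i(\Gamma_k)$.

List the elements of $\cH$ so that each group precedes its proper subgroups. Let $F_n\subset C$ be the sum over the cells whose stabilizer is among the first $n$ groups. If $H$ is the $n$th group, then
\[
F_n/F_{n-1}=D_H:=E_H\otimes C^H,\qquad E_H=C_*(Q^H,Q^{>H}).
\]
All these $G$-complexes have finite type. The complex $D_H$ is the one that defines $t_i^{(2)}(H;Q)$ and $t_i^-(H;Q)$.

\begin{lemma}\label{l:degen}
For all $j$, $n$ and $q$, we have $\ell_j(F_n,q)=\ell_j(F_{n-1},q)+\ell_j(F_n/F_{n-1},q)$.
\end{lemma}
\begin{proof}
First assume the gap condition. We may take $q$ to be a power of a prime $p$. Put $R=\zz/q$.

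Over the local ring $R$, the complex $C^H(k)\otimes R$ is homotopy equivalent to a minimal complex $M_H$, that is, one whose differential vanishes mod $p$. In degree $j$, it is free of rank $\dim H_j(H;\ff_p[X_k])$. A self-equivalence of a minimal complex is an isomorphism, so $C^H(k)\otimes R$ is the direct sum of $M_H$ and a contractible complex.

Tensor with $E_H$ and sum over the first $n$ groups. This splits $\bigoplus_H D_H(k)\otimes R$, with its differential $d$, into $M=\bigoplus_H E_H\otimes M_H$ and a contractible complex. Let $\iota$ and $\pi$ be the inclusion of and projection to $M$. Let $\eta$ be the homotopy with $\iota\pi-1=d\eta+\eta d$ that comes from contractions of the complements of the $M_H$.

The differential of $F_n(k)\otimes R$ is $d+\theta$. Here $\theta$ is a sum, over pairs $H<H'$, of tensor products of a map $E_H\to E_{H'}$ with the map induced by $C^H\subset C^{H'}$. In particular, $\eta\theta$ is nilpotent. The homological perturbation lemma \cite{Cr} then says that $F_n(k)\otimes R$ is homotopy equivalent to $(M,d+\Delta)$, where
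\[
\Delta=\sum_{a\ge1}\pi\theta(\eta\theta)^{a-1}\iota .
\]
Expand $\Delta$ as a sum over chains $H_0<\dots<H_a$. The term of such a chain maps $E_{H_0}\otimes(M_{H_0})_j$ to $E_{H_a}\otimes(M_{H_a})_{j+a-1}$. By the gap condition, the source or the target has rank $o(N_k)$. So in each degree the image of $\Delta$ has $e^{o(N_k)}$ elements.

The kernels of $d$ and $d+\Delta$ have the same intersection with $\ker\Delta$, so their orders agree up to a factor $e^{o(N_k)}$. The same is then true of the orders of the homology groups. Thus $\ell_j(F_n,q)$ is the sum of $\ell_j(D_H,q)$ over the first $n$ groups, as required.

Now let $G$ be a graph product, and let $G_J$ be the $n$th group. Choose an element $g_v$ of infinite order in each vertex group. For $\sigma\subset K_J$, put
\[
G_\sigma'=G_J\times\prod_{v\in\min\sigma\setminus J}\langle g_v\rangle\ \le\ G^\sigma,
\qquad W=\bigoplus_{\sigma\subset K_J}\zz\sigma\otimes C^{G'_\sigma}.
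\]
Then $W$ is a subcomplex of $F_n$ that maps onto $F_n/F_{n-1}$. The kernel $W'=W\cap F_{n-1}$ is the sum over $\sigma\subset\bd K_J$. For such $\sigma$, the group $G_\sigma'$ has type $F$ and a central infinite cyclic subgroup. So $W'$ is negligible and of finite type.

The mod $q$ connecting maps of the pair $(F_n(k),F_{n-1}(k))$ factor through $H_*(W'(k);\zz/q)$. Their images therefore have order $e^{o(N_k)}$, and the long exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:degen} and~\ref{l:tor}(iii), both $t_j^-$ and $b_j^{(2)}$ are additive along the filtration. Additivity of $b_j^{(2)}$ means that all rational connecting maps have rank $o(N_k)$. So Lemma~\ref{l:sub}(iii) applies at each step, and we obtain
\begin{equation}\label{e:sandwich}
\sum_Ht_i^-(D_H)=t_i^-(G)\le t_i^{(2)}(G)\le t_i^+(C)\le\sum_Ht_i^+(D_H).
\end{equation}

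Split $E_H$ as a direct sum of copies of $\zz$ and of complexes $\zz\xrightarrow{q}\zz$. Summands with $q=1$ are contractible. The others contribute as follows.

A copy of $\zz$ in degree $i-j$ contributes $t_j^-(H)$ to the left side of \eqref{e:sandwich}, and at most $t_j^+(H)$ to the right side. There are $b_{i-j}(Q^H,Q^{>H};\qq)$ such copies.

A summand with homology $\zz/q$ in degree $i-j$ contributes $\ell_j(H,q)$ to the left side and at most $\ell_j(H,q)$ to the right side, by Lemma~\ref{l:tor}(ii).

So the two ends of \eqref{e:sandwich} differ by at most the error term in (ii). Since $\sum_Ht_i^{(2)}(D_H)$ also lies between them, this proves (ii). By \eqref{e:uct}, we have $\ell_j(H,q)\ge b_j^{(2)}(H)\log q$. If $H$ is tame, this is an equality and $t_j^\pm(H)=0$. This proves (i).
\end{proof}

\begin{remark}\label{r:gap}
Let $L$ triangulate $\rr P^2$. Let $G$ be free on the vertices of $L$, and let $G_J$ be free on $J$. Then $C_*(\cU(G,K))$ is the cokernel of the injection
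\[
\bigoplus_v\zz G\otimes C_*(K_v)\to\zz G\otimes C_*(K)
\]
given by right multiplication by $v-1$. Since $K$ and the $K_v$ are contractible, $\cU(G,K)$ is acyclic. All stabilizers are tame. However, $t_2^{(2)}(G)=0$, while the term $H=1$ in Theorem~\ref{t:main}(i) is $\log2$. The gap condition fails for the chains $1<\zz<\zz*\zz$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:main}(i) and (ii)]
In (i), the first assertion comes from the term $H=1$ of Theorem~\ref{t:main}(i). For free and surface vertex groups, $G_J$ is tame by Proposition~\ref{p:surf}. By the K\"unneth formula, its only possibly nonzero $L^2$-Betti number is $|\chi(G_J)|$, in degree $|J|$.

For (ii), let $Z'=A\cdot\bd K\subset\cU(A,K)$. By \eqref{e:rel}, $\bar H_j(Z')=0$ for $j\le i$. Since $BA_J=A$ for $J\neq\emptyset$, the group $B$ acts on $Z'$ with strict fundamental domain $\bd K$ and stabilizers $B_J$.

The group $B_J$ is trivial exactly when $|J|=1$. If $|J|\ge2$ and $B_J\le B_{J'}$, then $J\subset J'$; to see this, map $st^{-1}$ to the Coxeter group, for distinct $s,t\in J$. So $E_{B_J}=C_*(K_J,\bd K_J)$ for $|J|\ge2$, and $E_1=\bigoplus_vC_*(K_v,\bd K_v)$.

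By Proposition~\ref{p:sph}, $B_J$ is tame, with growth only in degree $|J|-1$. This degree strictly increases along inclusions, so the gap condition holds. Apply Theorem~\ref{t:main}(i).
\end{proof}

\subsection{Arbitrary actions}

\begin{proof}[Proof of Theorem~\ref{t:free}]
The stabilizers are negligible by Proposition~\ref{p:amen}. Resolve each $A_j$ by two free abelian groups of finite rank. Proposition~\ref{p:compare} then applies with $D=\zz G\otimes E$, where $E$ is a finite complex with $H_i(E)=A_{i-1}$. By Lemma~\ref{l:const}, both bounds equal $\logtor A_{i-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}(iii)]
Put $B=\ker\phi$, and call $J$ \emph{independent} if $\phi$ is injective on $A_J$. We first show that
\begin{equation}\label{e:link}
\bar H_m(\Lk J)=0\quad\text{for } m\le i,\text{ whenever }|J|<r.
\end{equation}
Choose an epimorphism $\psi\colon A_L\to\zz$ that factors through $\phi$ and vanishes on $J$. Its kernel is of type $FP_{i+r}$. So for any field $\ff$, the homology of $A_L$ with coefficients in $\ff(t)$, twisted by $\psi$, vanishes in degrees at most $i+r$.

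Ranks of matrices can only drop under specialization. So the same vanishing holds when the generators in $J$ act trivially and the remaining generators $s$ act by independent variables $t_s$. The chain complex of the Salvetti complex then has differential
\[
\bd e_I=\sum_{s\in I\setminus J}\pm(t_s-1)e_{I\setminus s}.
\]
The $e_I$ with $I\supset J$ span a direct summand. After rescaling, this is the augmented chain complex of $\Lk J$, shifted by $|J|+1\le r$. Since $\ff$ is arbitrary, \eqref{e:link} follows.

Let $Y\subset Z=\cU(A_L,K)$ consist of the cells with nontrivial stabilizer in $B$. These stabilizers are infinite abelian. The complex $C_*(Z,Y)$ is filtered with quotients
\[
\zz[A_L/A_J]\otimes C_*(K_J,\bd K_J),\qquad J\text{ independent}.
\]
The direct sum of those with $|J|=r$ is a subcomplex. By \eqref{e:link}, the quotient by this subcomplex has no homology in degrees at most $i+1$.

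For $J$ independent with $|J|=r$, the $B$-set $A_L/A_J$ is free, with $d_J=|\det(\phi(s))_{s\in J}|$ orbits. For dependent $J$ with $|J|=r$, we have $d_J=0$. Hence, for $j\le i$,
\[
\bar H_{j-1}(Y)=H_j(Z,Y)\cong\zz B\otimes\bigoplus_{|J|=r}\bar H_{j-1}(\Lk J)^{d_J}.
\]
Now apply Theorem~\ref{t:free}.
\end{proof}

\section{Latent torsion}

Let $\Lambda$ be the free group on $s$ and $t$, and consider the elements
\[
f_0=(t-2)(s-1),\qquad f_1=s-1,\qquad f=f_1f_0
\]
of $\zz\Lambda$. They act by right multiplication. We first find finite quotients in which $f_0$ and $f_1$ create almost no torsion, while their product creates a definite amount.

\begin{lemma}\label{l:lamp}
Given a finite quotient $F_0$ of $\Lambda$ and $\eps>0$, there is a finite quotient $F$ of $\Lambda$, through which $\Lambda\to F_0$ factors, with the following properties. On $V=\zz F$, the kernels of $f_0$, $f_1$ and $f$ have rank at most $\eps|F|$, the cokernel of $f_1$ is torsion-free, and
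\[
\frac{\logtor\coker f_0}{|F|}\le\eps,\qquad\Bigl|\frac{\logtor\coker f}{|F|}-\log2\Bigr|\le\eps .
\]
\end{lemma}
\begin{proof}
Let $e=|F_0|$, and let $m,n\ge2$ be multiples of $e$. Map $\Lambda$ to the wreath product $\zz/n\wr\zz/m$, sending $s$ to the shift and $t$ to a generator of one lamp. Let $F$ be the image of $\Lambda$ in $F_0\times(\zz/n\wr\zz/m)$. In $F$, the elements $s$ and $t$ have orders $m$ and $n$.

Put $u=t-2$, $\nu=1+s+\dots+s^{m-1}$ and $I=V(s-1)$. The map $s-1$ has kernel $V\nu$, and its cokernel $V/I$ is free of rank $|F|/m$. We will show that the groups
\[
I/Vf_0\cong V/(Vu+V\nu)\qquad\text{and}\qquad I/Vf\cong V/(Iu+V\nu)
\]
are finite. They are then the torsion subgroups of $\coker f_0$ and $\coker f$, and all three kernels have rank $|F|/m$.

\emph{The first group.} Let $F'$ be the kernel of $F\to\zz/m$, and put $R=\zz F'$ and $t_j=s^jts^{-j}$. Since $V=\bigoplus_{j=0}^{m-1}Rs^j$, we have
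\[
V/(Vu+V\nu)=\coker\Bigl(R\to\bigoplus_jR/R(t_j-2)\Bigr),
\]
where the map is diagonal. The elements $t_j^e$ are central in $F'$ and generate $(\zz/(n/e))^m$. So $c_j=t_j^e-2^e$ is a central element of $R$ that lies in $R(t_j-2)$. It therefore suffices to bound the cokernel of $R\to\bigoplus_jR/(c_j)$.

Multiples of $c_0\cdots c_{j-1}$ map to zero in the coordinates before the $j$th. Filtering by coordinates bounds the order of this cokernel by
\[
\prod_j|R/(c_j,\,c_0\cdots c_{j-1})|\ \le\ \prod_{l<j}|R/(c_j,c_l)|.
\]
The ring $R$ is free of rank $|F'|e^2/n^2$ over the group ring of $\langle t_j^e,t_l^e\rangle$. The quotient of that group ring by $(c_j,c_l)$ is $\zz/(2^n-1)$. Hence
\[
\logtor\coker f_0\le m^2\cdot\frac{|F'|e^2}{n^2}\cdot n\log 2\le|F|\,\frac{me^2}{n}.
\]

\emph{The second group.} Let $W$ be the real span of $V\nu$. It is the orthogonal complement of the real span of $I$. Let $T$ be the linear map that equals $u$ on $I$ and the identity on $W$. The lattice $I+V\nu$ has index $m^{|F|/m}$ in $V$, and $T$ carries it onto $Iu+V\nu$.

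The map $T$ followed by $u^{-1}$ is the identity on $I$. So $\det T/\det u$ is the determinant of the compression of $u^{-1}$ to $W$. In the Euclidean norm we have $|\langle x,xu\rangle|\ge\|x\|^2$ and $\|x\|\le\|xu\|\le3\|x\|$. Thus the singular values of this compression lie in $[1/9,1]$. Since $|\det u|=(2^n-1)^{|F|/n}$, we get
\[
\frac{\logtor\coker f}{|F|}=\frac{\log(2^n-1)}n+\frac{\log m}m+O\Bigl(\frac1m\Bigr),
\]
with an absolute implied constant. Choose $m$ large, and then $n$ much larger.
\end{proof}

We realize these elements in groups by means of graph-wreath products \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{The groups.} Let $R_2$ be a rose with fundamental group $\Lambda$, and put
\[
R_0=(R_2\vee S^2)\cup_{f_0}e^3,\qquad R_1=(R_2\vee S^3)\cup_{f_1}e^4 .
\]
Here we identify $\pi_d(R_2\vee S^d)$ with $\zz\Lambda$. Since $\pi_2(R_2)=0$, the retraction $R_2\vee S^2\to R_2$ extends to a map $R_0\to R_2$. It also extends to a map $R_0\to R_2\vee S^3\subset R_1$ that takes $e^3$ to $S^3$ on the level of equivariant chains.

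Form the double mapping cylinder of these two maps. Replace it and its three pieces by homotopy equivalent finite simplicial complexes, subdivide barycentrically, and pass to the universal cover. We obtain a flag complex $L=L_1\cup L_2$, with $L_0=L_1\cap L_2$ and all $L_l$ full, on which $\Lambda$ acts freely and cocompactly. The complex $L_2$ is contractible, and the only nonzero reduced homology of the others is
\[
H_2(L_0)=\zz\Lambda/\zz\Lambda f_0,\qquad H_3(L_1)=\zz\Lambda/\zz\Lambda f_1,\qquad H_3(L)=\zz\Lambda/\zz\Lambda f .
\]
Indeed, $\zz\Lambda$ is a domain, and $H_3(L)$ has generators $\alpha=S^3$ and $\beta=S^2\times[0,1]$ with relations $f_1\alpha=0$ and $\alpha=\pm f_0\beta$.

Put $G=A_L\rtimes\Lambda$ and $G_l=A_{L_l}\rtimes\Lambda$. Then $G=G_1*_{G_0}G_2$. The group $G$ acts cocompactly on the contractible complex $\cU(A_L,K)$, with stabilizers that are free or free abelian of finite rank. So it has type $F$, and likewise so do the $G_l$.

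To check residual finiteness, it is enough to consider $1\ne a\in A_L$. For a sufficiently deep finite index normal subgroup $\Lambda'\le\Lambda$, the quotient $L/\Lambda'$ is a flag complex in which the support of $a$ embeds as a full subcomplex. Then $a$ survives in $A_{L/\Lambda'}\rtimes\Lambda/\Lambda'$, which is virtually a RAAG and hence residually finite.

Let $Y=A_L\cdot\bd K$. By \eqref{e:rel}, $\bar H_j(Y)=\zz G\otimes_\Lambda\bar H_j(L)$. Each stabilizer of $G$ on $Y$ is abelian and contains a conjugate of a standard generator of $A_L$. So whenever these stabilizers are negligible, Proposition~\ref{p:compare} compares $G$ with the complex
\[
D=(\zz G\xrightarrow{f}\zz G)\quad\text{in degrees }5,4.
\]
In the same way, it compares $G_0$ with the complex $D_0$ given by $f_0$ in degrees $4,3$. It compares $G_1$ with the complex $D_1$ given by $f_1$ in degrees $5,4$, and $G_2$ with $D_2=0$.

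\emph{The chain.} Enumerate the finite index normal subgroups of $G$, and suppose $\Gamma_{k-1}$ has been chosen. Let $\bar G$ be the quotient of $G$ by the intersection of $\Gamma_{k-1}$ with the $k$th subgroup on the list. Apply Lemma~\ref{l:lamp} to the image of $\Lambda$ in $\bar G$, with $\eps=1/k$, to obtain $F$.

Let $X'_M$ be the image of $G$ in $\bar G\times F\times\zz/M$. The second coordinate is $G\to\Lambda\to F$. The third kills $\Lambda$ and sends each standard generator of $A_L$ to $1$. Consider the sequence $X'_M$ as $M\to\infty$, with $k$ fixed.

Along this sequence, the stabilizers on $Y$ and on its analogues for the $G_l$ are negligible, by Proposition~\ref{p:amen}. Moreover, each $X'_M$ is a union of copies of $F$ as a $\Lambda$-set, so Lemma~\ref{l:const} applies to $D$ and the $D_l$. By Proposition~\ref{p:compare}, the normalized Betti numbers and $\logtor$ of $H_*(G;\zz[X'_M])$ converge to those of $\zz F\xrightarrow{f}\zz F$, placed in degrees $5,4$ and divided by $|F|$. The same holds for each $G_l$ with its own complex.

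Only finitely many degrees are involved. Choose $M$ so that all these quantities are within $1/k$ of their limits, and let $\Gamma_k$ be the kernel of $G\to X'_M$.

The $\Gamma_k$ are nested and normal, with trivial intersection. By Lemma~\ref{l:lamp}, $t_4^{(2)}(G)=\log2$ and $b_j^{(2)}(G_l)=t_j^{(2)}(G_l)=0$, all as ordinary limits. Vanishing over every field follows from universal coefficients.

\emph{Equality.} For the action on the Bass--Serre tree, Theorem~\ref{t:main}(ii) reads
\[
\log2\le\delta_4(G_1)+\delta_4(G_2)+\delta_3(G_0).
\]
Apply Proposition~\ref{p:compare} along the chain $\Gamma_k$. The complex $D_1$ is a shift of $C^{\langle s\rangle}$, so it is negligible. Hence $\delta_4(G_1)=\delta_4(G_2)=0$.

Up to homotopy, $D_0$ is an extension of the two-term complexes given by $t-2$ and by $s-1$, and the second is negligible. For the first, $\|x(t-2)\|_1\ge\|x\|_1$, so partitioning by homology class is admissible, and there are at most $2^{N_k}$ classes. Therefore $\delta_3(G_0)\le h_3(D_0)\le\log2$, and equality holds.
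\end{proof}

\end{document}
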